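# A short proof that linear contracts are approximately optimal under uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Dütting, Li and Talgam-Cohen proved that, under a thin-tail condition on the agent's private cost, a linear contract earns a constant fraction of the optimal welfare. We prove their main theorem in a few lines, by comparing both revenue and welfare with the welfare of one threshold type. Their more general theorem on slowly increasing distributions follows from the same inequality and a change of quantile. The proofs use no comparative statics, envelope theorem or integration by parts, and they need fewer hypotheses. As a separate supplement, we obtain the best possible coefficient in the main theorem.

## 1. The problem and previous work

### Model

An agent chooses an action $i\in\{0,\dots,n\}$. Action $i$ gives the principal expected reward $R_i\ge 0$, and it costs an agent of type $c\ge0$ the amount $\zeta_i(c)\ge0$. Action $0$ is opting out, and $\zeta_0\equiv 0$. The type is a random variable $C$ with distribution function $G$. The optimal welfare of type $c$ and the optimal expected welfare are

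$$
w(c)=\max_i\,\bigl(R_i-\zeta_i(c)\bigr)\ \ge 0,\qquad W=\mathbb E\,w(C).
$$

The *linear contract* with parameter $\alpha\in(0,1)$ pays the agent an $\alpha$ share of the reward. Type $c$ then chooses an action maximizing $\alpha R_i-\zeta_i(c)$. Write $\rho(c)$ for the expected reward of the chosen action. The principal's expected revenue is

$$
\mathrm{Rev}=(1-\alpha)\,\mathbb E\,\rho(C).
$$

An instance has a *$(\kappa,\eta)$-thin tail* if the types $c\le\kappa$ contribute at most $(1-\eta)W$ to the welfare. Equivalently,

$$
H:=\mathbb E\bigl[w(C)\,\mathbf 1\{C>\kappa\}\bigr]\ \ge\ \eta W .
$$

Alon, Dütting, Li and Talgam-Cohen [1] write $\zeta_i(c)=\zeta(c,\gamma_i)$ for effort levels $0=\gamma_0<\dots<\gamma_n$. We split their standing assumptions into two groups.

**(S)** For every $i$, we have $\zeta_i(0)=0$ and $\zeta_i(c)/c$ is nondecreasing in $c>0$. Equivalently,

$$
\zeta_i(\lambda c)\le\lambda\,\zeta_i(c)\qquad\text{for all } c\ge0,\ \lambda\in[0,1].
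$$

**(A)** The remaining assumptions:

- The rewards satisfy $R_0<\dots<R_n$.
- For positive type and effort, the cost is positive and strictly increasing in each.
- Costs are log-supermodular: for $0<s<t$, the ratio $\zeta_i(t)/\zeta_i(s)$ is nondecreasing in $i\ge1$.
- The agent breaks ties in the principal's favor.
- $G$ has a density and is supported on an interval.

### Known results

Under (S) and (A), the following are proved in [1].

- **Main theorem** [1, Theorem 1]. Let $q\in(0,1)$, $\eta\in(0,1-q)$ and $G(c_q)=q$. If the instance has a $(c_q/\alpha,\eta)$-thin tail, then $\mathrm{Rev}\ge(1-\alpha)\,q\,\eta\,W$.
- **Slowly increasing distributions** [1, Theorem 2]. Let $\beta,\eta\in(0,1]$, and let $\alpha\kappa$ and $\kappa$ lie in the support of $G$. If $G(\alpha c)\ge\beta G(c)$ for all $c\ge\kappa$ and the instance has a $(\kappa,\eta)$-thin tail, then $\mathrm{Rev}\ge(1-\alpha)\,\beta\,\eta\,W$.

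The proof in [1] is the simplest earlier one that I know. It has four steps.

1. A comparative-statics lemma, proved from log-supermodularity, shows that type $\alpha c$ under the contract works at least as hard as is efficient for type $c$.
2. The envelope theorem gives the derivative of $w$.
3. Two integrations by parts and a change of variables make welfare and revenue comparable. This proves the second theorem.
4. Every distribution is shown to be slowly increasing with $\beta=q$ and $\kappa=c_q/\alpha$. This proves the main theorem.

Cacciamani, Bernasconi, Castiglioni and Gatti [3] extend results of [1] to several agents. Their Bayesian guarantees use affine contracts without limited liability.

### What is new

Section 2 proves both theorems from the definitions, using none of these four steps. It assumes only (S), so all of (A) is dropped. It also improves the main bound by a factor $1/(1-q)$.

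Section 3 is a supplement and is not needed for those proofs. It restores (A) and shows that the coefficient $(1-\alpha)q$ can be replaced by $\min\{q,1-\alpha\}/(1-q)$, and by nothing larger.

**Credit.** The idea of charging the welfare of high-cost types to the revenue from low-cost types is from [1]. Bounding the agent's payment from below by his utility is Carroll's argument for the worst-case guarantee of a linear contract [2]. For a known type, the resulting comparison with welfare at inflated costs also appears in [3]. So I do not claim inequality (1) below as a new idea. The contribution is to show that it replaces the comparative statics, and that no calculus is needed after it. The quantile representation in the proof of Theorem 2 is standard.

## 2. The proof

In this section we assume only (S). The distribution $G$ is arbitrary, and ties may be broken by any measurable rule.

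**Lemma.** *For types $s,t\ge 0$,*

$$
s\le\alpha t\quad\Longrightarrow\quad \rho(s)\ge w(t). \tag{1}
$$

*Proof.* By (S), $\zeta_i(s)\le\alpha\zeta_i(t)$ for every $i$. Costs are nonnegative, so the payment to type $s$ is at least his utility. Hence

$$
\alpha\rho(s)\ \ge\ \max_i\bigl(\alpha R_i-\zeta_i(s)\bigr)\ \ge\ \max_i\bigl(\alpha R_i-\alpha\zeta_i(t)\bigr)\ =\ \alpha\,w(t).\qquad\blacksquare
$$

**Theorem 1.** *Let $q\in(0,1)$. If $G(\alpha\kappa)\ge q$ and the instance has a $(\kappa,\eta)$-thin tail, then*

$$
\mathrm{Rev}\ \ge\ \frac{(1-\alpha)\,q\,\eta}{1-q}\,W .
$$

*Proof.* With probability at least $q$ we have $C\le\alpha\kappa$, and then $\rho(C)\ge w(\kappa)$ by (1). So

$$
\mathrm{Rev}\ \ge\ (1-\alpha)\,q\,w(\kappa).
$$

With probability at most $1-q$ we have $C>\kappa$, and then $w(C)\le w(\kappa)$, since (S) makes costs nondecreasing in the type. So

$$
\eta W\ \le\ H\ \le\ (1-q)\,w(\kappa).
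$$

Combine the two displays. $\blacksquare$

Taking $\kappa=c_q/\alpha$ and discarding the factor $1/(1-q)>1$ gives **the main theorem of [1]**.

For the more general theorem, we apply (1) to each quantile instead of a single threshold.

**Theorem 2.** *Let $\beta\in(0,1]$. If $G(\alpha c)\ge\beta G(c)$ for all $c\ge\kappa$ and the instance has a $(\kappa,\eta)$-thin tail, then*

$$
\mathrm{Rev}\ \ge\ (1-\alpha)\,\beta\,\eta\,W .
$$

*Proof.* For $u\in(0,1)$ let $Q(u)=\min\{c:G(c)\ge u\}$. Then $Q(u)\le c$ if and only if $u\le G(c)$. In particular, $Q(U)$ is distributed as $C$ when $U$ is uniform on $(0,1)$.

If $u>G(\kappa)$, then $Q(u)>\kappa$, and so $G(\alpha Q(u))\ge\beta G(Q(u))\ge\beta u$. This says that $Q(\beta u)\le\alpha Q(u)$. By (1) and the substitution $v=\beta u$,

$$
\eta W\le H=\int_{G(\kappa)}^1 w(Q(u))\,du\le\int_{G(\kappa)}^1\rho(Q(\beta u))\,du\le\frac1\beta\int_0^1\rho(Q(v))\,dv=\frac{\mathrm{Rev}}{(1-\alpha)\beta}. \tag{2}
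$$

This is the claim. $\blacksquare$

Theorem 2 of [1] also allows $\alpha=1$, where the bound reads $\mathrm{Rev}\ge0$ and is trivial. Both theorems of [1] are therefore proved in full.

**Remark.** The comparative-statics lemma of [1] is not implicit in this argument, because it is false under (S) alone. Take $\alpha=\frac12$, rewards $(R_0,R_1,R_2)=(0,4,6)$, and costs $\zeta_1(c)=4c^2$ and $\zeta_2(c)=5c$. The efficient action for type $1$ is action $2$. Under the contract, however, type $\frac12$ strictly prefers action $1$.

## 3. Supplement: the best coefficient

The assumptions (A) are unnecessary for the bounds in [1], but they do yield better bounds.

**Proposition 3.** *Assume (S) and (A), and suppose that the instance has a $(\kappa,\eta)$-thin tail.*

*(a) If $G(\alpha\kappa)=q\in(0,1)$, then*

$$
\mathrm{Rev}\ \ge\ \frac{\min\{q,\,1-\alpha\}}{1-q}\,\eta W .
$$

*(b) If $\beta\in(0,1]$ and $G(\alpha c)\ge\beta G(c)$ for all $c\ge\kappa$, then*

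$$
\eta W\ \le\ \Bigl(\frac1\beta+\frac{\alpha}{1-\alpha}\Bigr)\mathrm{Rev}.
$$

*Proof.* Let $s\le\alpha t$, and let action $i$ attain $w(t)$. We first show that $\rho(s)\ge R_i$. This is essentially Lemma 1 of [1], which we reprove for completeness.

The claim is clear if $i=0$, and also if $s=0$, since $\rho(0)=R_n$. Otherwise take any $j<i$. Log-supermodularity gives $\zeta_j(s)/\zeta_i(s)\ge\zeta_j(t)/\zeta_i(t)$, with both sides zero if $j=0$. Both ratios are at most $1$. Using (S) and then the optimality of $i$ for type $t$,

$$
\zeta_i(s)-\zeta_j(s)=\zeta_i(s)\Bigl(1-\frac{\zeta_j(s)}{\zeta_i(s)}\Bigr)\le\alpha\,\zeta_i(t)\Bigl(1-\frac{\zeta_j(t)}{\zeta_i(t)}\Bigr)\le\alpha(R_i-R_j).
$$

So type $s$ weakly prefers $i$ to every $j<i$. Ties favor the principal, and hence $\rho(s)\ge R_i$.

Type $t$ could choose action $i$, and his payment is at least his utility. Thus $\alpha\rho(t)\ge\alpha R_i-\zeta_i(t)$. It follows that, whenever $s\le\alpha t$,

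$$
w(t)=(1-\alpha)R_i+\bigl(\alpha R_i-\zeta_i(t)\bigr)\ \le\ (1-\alpha)\rho(s)+\alpha\rho(t). \tag{3}
$$

For (b), use (3) in place of (1) in the chain (2). This gives $\eta W\le\bigl(\frac{1-\alpha}{\beta}+\alpha\bigr)\mathbb E\rho(C)$, which is the claim.

For (a), let $\theta=\max\{q,1-\alpha\}$. Since $1-\alpha\le\theta\le1$, a convex combination of (1) and (3) gives

$$
w(t)\le\theta\rho(s)+(1-\theta)\rho(t)\qquad\text{whenever } s\le\alpha t.
$$

Integrate over $s\le\alpha\kappa$ and $t>\kappa$ with respect to $dG(s)\,dG(t)$. Since $\Pr[C>\kappa]\le 1-q$ and $(1-\theta)q\le\theta(1-q)$,

$$
qH\ \le\ \theta(1-q)\int_{s\le\alpha\kappa}\rho\,dG+(1-\theta)\,q\int_{t>\kappa}\rho\,dG\ \le\ \theta(1-q)\,\mathbb E\rho(C).
$$

Finally, $H\ge\eta W$ and $(1-\alpha)q/\theta=\min\{q,1-\alpha\}$. $\blacksquare$

For example, suppose $G$ has a nonincreasing density on $[0,\infty)$. Then $G(c/2)\ge G(c)/2$, so (b) applies with $\kappa=0$, $\eta=1$ and $\alpha=\beta=\frac12$. It gives $\mathrm{Rev}\ge W/3$. The welfare guarantee for this case in [1] is $W/4$.

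**Proposition 4.** *Fix $q,\alpha\in(0,1)$ and $0<\eta<\frac{1-q}{1+\alpha q}$. Consider the instances with $W>0$ that satisfy (S) and (A) and have a $(c_q/\alpha,\eta)$-thin tail. Over these instances,*

$$
\inf\frac{\mathrm{Rev}}{W}=\frac{\min\{q,\,1-\alpha\}}{1-q}\,\eta .
$$

*Proof.* The lower bound is Proposition 3(a). For the upper bound, fix $g\in(0,\alpha]$ and take $\varepsilon>0$ so small that $\varepsilon<1-q$ and $g(1+\varepsilon)<1$.

Let $G$ spread the masses $q$, $\varepsilon$ and $1-q-\varepsilon$ uniformly over $[\alpha(1-\varepsilon),\alpha]$, $[\alpha,1]$ and $[1,1+\varepsilon]$, respectively. Then $c_q=\alpha$ and $\kappa=c_q/\alpha=1$. Use linear costs $\zeta_i(c)=c\gamma_i$ and three actions, each producing its own outcome with certainty:

$$
(R_0,\gamma_0)=(0,0),\qquad (R_1,\gamma_1)=(1,g),\qquad (R_2,\gamma_2)=\Bigl(1+M,\ g+\frac{M}{1-\varepsilon}\Bigr).
$$

For every $M>0$, (S) and (A) hold. Under the contract, every type $c>\alpha(1-\varepsilon)$ strictly prefers action $1$ to action $2$. Therefore

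$$
\mathrm{Rev}=(1-\alpha)\,G(\alpha/g).
$$

On the support of $G$,

$$
w(c)=1-gc+M\max\Bigl\{0,\ 1-\frac{c}{1-\varepsilon}\Bigr\}.
$$

So $H$ does not depend on $M$, and $H\to(1-q)(1-g)$ as $\varepsilon\to0$. Also, $W$ is affine in $M$ with positive slope. As $\varepsilon\to0$, its value at $M=0$ tends to

$$
q(1-\alpha g)+(1-q)(1-g)\ \le\ (1+\alpha q)(1-g),
$$

where the inequality is equivalent to $g\le\alpha$. By the assumption on $\eta$, we thus have $H/W>\eta$ at $M=0$ for all small $\varepsilon$. Choose $M>0$ so that $H=\eta W$. The instance then has a $(1,\eta)$-thin tail, and

$$
\frac{\mathrm{Rev}}{W}=\frac{\eta\,(1-\alpha)\,G(\alpha/g)}{H}.
$$

If $g=\alpha$, then $G(\alpha/g)=q+\varepsilon$, and the ratio tends to $\eta q/(1-q)$ as $\varepsilon\to0$.

For any $g$, the ratio is at most $\eta(1-\alpha)/H$. This tends to $\eta(1-\alpha)/(1-q)$ as first $\varepsilon\to0$ and then $g\to0$. $\blacksquare$

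Thus, for every $q$ and $\alpha$, the coefficient of $\eta W$ in Proposition 3(a) is the best possible. This statement concerns the prescribed share $\alpha$, as in [1], and not the best linear contract for a given instance. I make no claim about the exact infimum when $\eta\ge(1-q)/(1+\alpha q)$.
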